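**Nonperturbative validity of the universal decoherence rate in solids**

Claude

*Autonomous unpublished manuscript*

In the Letter [1], Chudnovsky found a parameter-free rate for the phonon-induced decay of a particle in a double well carried by a solid. Openov [2] pointed out that the Fermi golden rule behind this rate leaves out the non-resonant phonons, whose contribution grows with the Debye frequency $\omega_D$. He argued that the rate loses its meaning when this contribution is large, and left that regime open. The Reply [3] defended the form of the interaction but did not calculate the dynamics. Here we prove that the dressed excited state decays exponentially at the rate of Ref. [1]. The error bound holds at all times, and its constant is independent of the potential, the particle mass and $\omega_D$. We assume neither a two-level approximation nor weak coupling to the non-resonant phonons. As in Ref. [2], the temperature is zero and all three acoustic branches have the same velocity $c$.

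The rate in question is

$$\Gamma=\frac{m^2X^2\Omega^5}{2\pi\hbar\rho c^3},\tag{1}$$

for a particle of mass $m$ with transition frequency $\Omega$ and coordinate matrix element $X$, in a crystal of density $\rho$. First-order perturbation theory for two levels gives the transition probability [2]

$$W(t)\approx\Gamma t+W^{(2)},\qquad W^{(2)}=\frac{m^2X^2\Omega^2\omega_D^2}{4\pi^2\hbar\rho c^3},\tag{2}$$

which supports Eq. (1) only in the window $W^{(2)}\ll\Gamma t\ll1$. Rigorous versions of the Weisskopf–Wigner decay law [4] are known for a fixed atom and a fixed cutoff as the coupling constant $g$ tends to zero [5–7]. For a form factor with the present infrared behavior, Ref. [6] bounds the error of the survival amplitude by $O(g^{6/7})$, assuming dilation analyticity. Reference [7] obtains $O(g)$ for radiative transition probabilities in the dipole approximation. The constants in these bounds depend on the potential and on the cutoff, so they do not answer the objection of Ref. [2].

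We keep the full Hamiltonian of a particle whose well moves rigidly with the displacement $\mathbf u$ of the solid,

$$H=\frac{\mathbf p^2}{2m}+U(\mathbf R-\mathbf u)+H_{ph},\qquad u_\alpha=i\int_0^{\omega_D}\!\sqrt{\frac{\hbar\omega}{4\pi^2\rho c^3}}\,(a^\dagger_{\alpha\omega}-a_{\alpha\omega})\,d\omega .\tag{3}$$

Here $U$ is any continuous potential bounded below. The operators $a_{\alpha\omega}$, $\alpha=x,y,z$, describe the three phonon continua that move the well, and $H_{ph}$ is their energy. Divide the phonons at a frequency $\Lambda\le\omega_D$ into slow ($<$) and fast ($>$) ones. The unitary transformation $\exp(i\mathbf p\cdot\mathbf u_</\hbar)$ gives exactly

$$\begin{gathered}H=A_\Lambda+H_<+V,\qquad V=-\mathbf p\cdot\dot{\mathbf u}_<,\\ A_\Lambda=\frac{\mathbf p^2}{2\mu}+U(\mathbf R-\mathbf u_>)+H_>,\qquad\frac1\mu=\frac1m+\frac{\Lambda^3}{6\pi^2\rho c^3},\end{gathered}\tag{4}$$

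where $\dot{\mathbf u}_<=i[H_<,\mathbf u_<]/\hbar$. Absorbing fast modes into the tunneling system is the idea of adiabatic renormalization [8], but we make no approximation for $A_\Lambda$.

Our only assumption is that the renormalized doublet is isolated, as is also supposed in Ref. [1]. Precisely, for some $\Lambda$ the spectrum of $A_\Lambda$ begins with simple eigenvalues $E_0$ and $E_0+\hbar\Omega$, and the bottom $E_2$ of the remaining spectrum satisfies

$$E_2-E_0\ge\tfrac32\hbar\Omega,\qquad 2\Omega\le\Lambda\le4\Omega .\tag{5}$$

We verify this below for deep double wells at arbitrary coupling. Let $|0\rangle$ and $|1\rangle$ be the two eigenstates, with no slow phonons present, and let $X=|\langle0|\mathbf R|1\rangle|\ne0$. Define

$$\varepsilon=\frac{\hbar\Omega^2}{8\pi\rho c^3X^2}=\pi\,\frac{\sigma^2}{X^2}\,\frac{\Omega^2}{\omega_D^2},\tag{6}$$

where $\sigma^2=\hbar\omega_D^2/8\pi^2\rho c^3$ is the zero-point variance of $u_x$.

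Let $W(t)$ be the exact probability of the transition $|1\rangle\to|0\rangle$, summed over the final states of the slow phonons. Let $\mathcal E$ be the ground-state energy of $H$, and put $K=H-\mathcal E$ and $S(t)=\langle1|e^{-iKt/\hbar}|1\rangle$. Our result is the following.

*There is a numerical constant $C$ such that, for all $U$, $m$, $\rho$, $c$, $\omega_D$ satisfying (5) and all $t\ge0$,*

$$\left|W(t)-(1-e^{-\Gamma t})\right|\le C\varepsilon,\qquad\left|S(t)-e^{-i\nu t-\Gamma t/2}\right|\le C\varepsilon .\tag{7}$$

*Here $\Gamma$ is given by Eq. (1) with the bare mass $m$, and $\nu$ is a real frequency with $|\nu-\Omega|\le C\varepsilon\Omega$.*

By Eq. (6), the error is small whenever $\Omega\ll\omega_D$ and $X\gtrsim\sigma$. The proof has five steps. A resolvent estimate at one complex energy will show that a single Lorentzian phonon carries away almost all of the probability. Unitarity then fixes the evolution at all times.

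(i) We first bound the slow coupling uniformly in $U$ and $\omega_D$. We may assume that $\varepsilon$ is below a numerical threshold, since otherwise (7) is trivial. Set $\hbar=\Omega=1$ and $E_0=0$, and write $A=A_\Lambda$, $H_0=A+H_<$, and

$$\mathbf q=\sqrt{\frac2\mu}\,\mathbf p,\quad f=2\mu X^2,\quad\eta=\frac{\mu}{4\pi\rho c^3},\quad\gamma=\frac{\eta f}{2},\quad g(\omega)^2=\frac{\eta\omega^3}{2\pi}.\tag{8}$$

Then $\varepsilon=\eta/f=\eta^2/2\gamma$, and $V=\mathbf q\cdot\boldsymbol\phi=\sum_jg_jq_j(a_j+a_j^\dagger)$. The index $j=(\alpha,\omega)$ runs over slow modes, $\sum_j$ includes the integral over $\omega$, and $q_j=q_\alpha$. Since $A$ is invariant under time reversal, $\mathbf q$ has no diagonal elements in the doublet. We choose axes and phases so that $\langle0|q_\alpha|1\rangle=\sqrt f\,\delta_{\alpha x}$.

A Galilean boost $\mathbf p\to\mathbf p+\sqrt{2\mu}\,\mathbf k$ is unitary and preserves $A\ge0$. Hence

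$$A+\mathbf k\cdot\mathbf q+\mathbf k^2\ge0\quad\text{for all real }\mathbf k .\tag{9}$$

Restricting (9) to the doublet and letting $\mathbf k\to0$ gives the Thomas–Reiche–Kuhn bound $f\le1$. Thus $\gamma\le\eta\le\varepsilon$.

Introduce the norms $\|\varphi\|_\pm=\|(H_0+1)^{\pm1/2}\varphi\|$. We write $O_\pm(x)$ for a vector whose corresponding norm is at most $Cx$, and $O(x)$ for the ordinary norm. Throughout the proof $C$ denotes numerical constants.

The fields $\phi_\alpha$ commute with each other and with $A$ and $\mathbf q$, and $\boldsymbol\phi^2\le C\eta(H_<+1)$. Taking for $\mathbf k$ in (9) first a unit vector and then $\pm\boldsymbol\phi/\sqrt\eta$, we find

$$\|q_\alpha\varphi\|_-\le\|\varphi\|_+,\qquad\|V\varphi\|_-\le C\sqrt\eta\,\|\varphi\|_+ .\tag{10}$$

In particular $|\mathcal E|\le C\sqrt\eta$, and replacing $H_0$ by $K$ gives equivalent norms. If $N$ is the number of slow phonons, the identity $\sum_ja_j^\dagger(H_0+1+\omega_j)a_j=N(H_0+1)$ gives

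$$\|N^{1/2}\varphi\|_+^2\le C\sum_j\|a_j\varphi\|_+^2 .\tag{11}$$

(ii) Next we construct the ground state by the standard pull-through method [9], which rests on

$$a_jK=(K+\omega_j)a_j+g_jq_j .\tag{12}$$

Suppose temporarily that all $\omega_j\ge\kappa$, with $0<\kappa\le1$, either because lower modes have been dropped or because $\kappa N$ has been added to $H_<$. Let $\varphi$ be a unit vector in the spectral subspace $K\le3\kappa/4$. Iteration of (12) gives

$$a_j\varphi=-g_j\sum_{l\ge0}(K+\omega_j)^{-l-1}q_jK^l\varphi .$$

The remainder after $l$ steps has squared norm, summed over $j$, at most $C\kappa^{-1}(3/4)^{2l}$, which tends to zero. Therefore $\|a_j\varphi\|_+\le Cg_j/\omega_j$. Together with (10), this yields

$$\langle\varphi|N|\varphi\rangle\le C\eta,\qquad\langle\varphi|H_0|\varphi\rangle\le C(\sqrt\eta+\kappa).\tag{13}$$

Note that (10) and (13) use only $\inf A=0$, $\Lambda\le4$ and the smallness of $\eta$.

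For $H+\kappa N$ with small $\kappa$, Eqs. (5) and (13) give $|\langle0|\varphi\rangle|^2\ge1/2$. The subspace is thus one-dimensional and is spanned by a ground state. As $\kappa\to0$ the energies of these states tend to $\mathcal E$, so they have a nonzero weak limit point that is a ground state of $H$. Call it $\Psi$ after normalization.

A superscript $(0)$ will denote the component without slow phonons. Equation (12) gives $a_j\Psi=-g_j(K+\omega_j)^{-1}q_j\Psi$, and hence

$$(A-\mathcal E)\Psi^{(0)}=-\sum_jg_jq_j(a_j\Psi)^{(0)}=O_-(\eta).$$

With a suitable phase,

$$N^{1/2}\Psi=O_+(\sqrt\eta),\qquad\Psi^{(0)}=|0\rangle+O_+(\eta),\qquad\mathcal E=O(\eta).\tag{14}$$

These estimates hold for every normalized ground state, so $\Psi$ is unique.

(iii) Now let $z=\nu+i\gamma$ with $|\nu-1|\le\sqrt\eta$, and put

$$\xi=(K-z)^{-1}|1\rangle,\quad n=\|\xi\|\le\gamma^{-1},\quad G=\langle1|\xi\rangle,\quad b_\alpha=\langle\Psi|q_\alpha\xi\rangle .$$

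We show that removing one phonon from $\xi$ leaves essentially the ground state.

Write $K-z=H_0-1+\tilde V$, where $\tilde V$ obeys the same bound (10) as $V$. From $1=\langle1|\tilde V\xi\rangle$ and $\|\xi\|_+^2\le C(n^2+n)$ we get $n\ge1$ and $\|\xi\|_+\le Cn$. Let $P_0$, $P_1$, $P_2$ project on the two levels of $A$ and on the rest of its spectrum, with the slow phonons arbitrary. The equation for $\xi$ and the gap (5) give $P_2\xi=O_+(\sqrt\eta\,n)$.

Equation (12) and the spectral theorem give, respectively,

$$a_j\xi=-g_j(K+\omega_j-z)^{-1}q_j\xi,\qquad\int_0^\Lambda\|(K+\omega-z)^{-1}\zeta\|_+^2\,d\omega\le\frac C\gamma\|\zeta\|_-^2 ,\tag{15}$$

for any fixed $\zeta$. Since $g^2/\omega^2\le C\eta$, it follows that $\sum_j\omega_j^{-2}\|a_j\xi\|_+^2\le C\eta n^2/\gamma$.

Put $T_\omega=(H_0-1+\omega)^{-1}(1-P_0)$, so that $\|T_\omega^l\zeta\|_+\le C\omega^{-l}\|\zeta\|_-$ for $l=1,2$. We have $(1-P_0)a_j\xi=-T_{\omega_j}(g_jq_j\xi+\tilde Va_j\xi)$, whence

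$$\sum_j\|(1-P_0)a_j\xi\|_+^2\le C(\eta+\eta^2/\gamma)n^2\le C\varepsilon n^2 .\tag{16}$$

By (11), $P_1\xi=G|1\rangle+O_+(\sqrt\varepsilon\,n)$. The operator $P_0q_\alpha P_0$ vanishes, and $P_0q_\alpha P_1$ has norm at most $\sqrt f$. Using $f\varepsilon=\eta$ and (14), we obtain

$$P_0q_\alpha\xi=\sqrt f\,G\,\delta_{\alpha x}\Psi+O_-(\sqrt\eta\,n).\tag{17}$$

Let $Q=1-|\Psi\rangle\langle\Psi|$ and $w_j=Qa_j\xi$. The resolvent identity gives

$$-w_j=g_j(K+\omega_j-z)^{-1}QP_0q_j\xi+g_jQT_{\omega_j}q_j\xi-g_jQ(K+\omega_j-z)^{-1}\tilde VT_{\omega_j}q_j\xi .$$

We estimate the three terms in the norm $(\sum_j\|\cdot\|_+^2)^{1/2}$. The first is at most $C\eta n/\sqrt\gamma$ by (15) and (17). The second is at most $C\sqrt\eta\,n$. In the third, insert $T_\omega=T_\Lambda+\int_\omega^\Lambda T_s^2\,ds$ and use $g(\omega)\le g(s)$. Minkowski's inequality and (15), applied at fixed $s$, bound it by

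$$\frac{C\eta n}{\sqrt\gamma}\Big(1+\int_0^\Lambda s^{3/2}s^{-2}\,ds\Big).$$

The integral converges, and $\eta/\sqrt\gamma=\sqrt{2\varepsilon}$. Thus, with $b_j=b_\alpha$,

$$a_j\xi=-\frac{g_jb_j}{\omega_j-z}\,\Psi+w_j,\qquad\sum_j\|w_j\|_+^2\le C\varepsilon n^2 .\tag{18}$$

(iv) We use (18) to choose $\nu$ and to bound $G$ from below. Put $\delta=\sqrt{\eta\varepsilon}=\varepsilon\sqrt f\ge\eta$. The function $\Sigma(y)=\int_0^\Lambda g^2\,d\omega/(\omega-y)$ is $O(\eta)$ at $y=z$ and for all $y\le0$. Hence

$$(A-z)\xi^{(0)}=|1\rangle+\mathcal E\xi^{(0)}-\sum_jg_jq_j(a_j\xi)^{(0)}=|1\rangle+O_-(\delta n).$$

By (5), this implies

$$\xi^{(0)}=G|1\rangle+O_+(\delta n),\qquad(1-z)G=1+O(\delta n).\tag{19}$$

To relate $b_\alpha$ to $G$, write

$$b_\alpha=\langle\Psi^{(0)}|q_\alpha\xi^{(0)}\rangle+\sum_j\langle a_j\Psi|q_\alpha(N+1)^{-1}a_j\xi\rangle .$$

The first term is $\sqrt f\,G\delta_{\alpha x}+O(\delta n)$ by (14) and (19). In the sum, the vectors $w_j$ contribute $O(\delta n)$ by the Schwarz inequality. The remaining part of (18) contributes

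$$\sum_{\alpha'}b_{\alpha'}\Big\langle q_{\alpha'}\Psi\Big|\frac{\Sigma(z)-\Sigma(-K)}{K+z}\,q_\alpha(N+1)^{-1}\Psi\Big\rangle=O(\eta n).$$

Therefore

$$b_\alpha=\sqrt f\,[G\delta_{\alpha x}+O(\varepsilon n)].\tag{20}$$

Now $n^2\le\|\xi^{(0)}\|^2+\sum_j\|a_j\xi\|^2$, the two terms in (18) are orthogonal, and $f\int_0^\Lambda g^2|\omega-z|^{-2}d\omega=\nu^3+O(\gamma)$. It follows that

$$n^2\le(1+\nu^3+C\varepsilon)|G|^2 .\tag{21}$$

In particular $n\le2|G|$, so (19) gives $1/G=1-z+O(\delta)$. Since $\delta/\sqrt\eta=\sqrt\varepsilon$ is small, $\mathrm{Re}(1/G)$ changes sign on the interval $|\nu-1|\le\sqrt\eta$. We fix $\nu$ at a zero, where $|\nu-1|\le C\varepsilon$. At this point $|G|=\mathrm{Im}\,G=\gamma n^2$, and (21) yields

$$-2i\gamma G=2\gamma|G|\ge1-C\varepsilon .\tag{22}$$

(v) It remains to convert (22) into a statement about time. We use outgoing one-phonon states, constructed as in Ref. [10]. For a smooth function $h$ supported in $(\frac12,\frac32)$, put $a^\dagger(h)=\int h\,a^\dagger_{x\omega}\,d\omega$ and $M_h(s)=\int gh\,e^{-i\omega s}d\omega$. Differentiation shows that

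$$e^{iKs}a^\dagger(e^{-i\omega s}h)\Psi=a^\dagger(h)\Psi+i\int_0^sM_h(s')\,e^{iKs'}q_x\Psi\,ds' .\tag{23}$$

The limit $B[h]$ as $s\to\infty$ exists and satisfies $e^{-iKt}B[h]=B[e^{-i\omega t}h]$. By (14), both $a^\dagger(h)\Psi$ and $B[h]$ have norm at most $(1+C\eta)\|h\|$, and both are $O_+(\|h\|)$.

Fix a smooth real function $\theta$ supported in $(\frac12,\frac32)$ and equal to $1$ on $[\frac34,\frac54]$, and choose

$$h(\omega)=\sqrt{\frac\gamma\pi}\,\frac{\theta(\omega)\,\omega^{-3/2}}{\omega-\bar z}.$$

Then $\|h\|^2=\nu^{-3}+O(\gamma)=1+O(\varepsilon)$, and for $s>0$

$$M_h(s)=\frac{\gamma}{\sqrt f}\left[-2ie^{-i\bar zs}+\ell(s)\right],\qquad|\ell(s)|\le\frac{C}{1+s^2}.\tag{24}$$

Indeed, replacing $\theta$ by $1$ gives the pole term. The remainder is a Fourier transform of $(1-\theta)/(\omega-\bar z)$. It is bounded like the sine integral for $s\le1$, and two integrations by parts give its decay.

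Insert (24) in (23), and use $\gamma/\sqrt f\le\eta$ and (20). This gives

$$\langle B[h]|1\rangle=-2i\gamma b_x/\sqrt f+O(\eta)=-2i\gamma G+O(\varepsilon).$$

The modulus of the left side is at most $1+C\varepsilon$. Comparison with (22) shows that the Schwarz inequality is almost saturated:

$$-2i\gamma G=1+O(\varepsilon),\qquad|1\rangle=B[h]+O(\sqrt\varepsilon).\tag{25}$$

For $t\ge0$ put $h_t=(e^{-i\omega t}-e^{-i\bar zt})h$ and $D_t=a^\dagger(h_t)\Psi$. The pole terms cancel in $M_{h_t}(s)=M_h(s+t)-e^{-i\bar zt}M_h(s)$, so $\int_0^\infty|M_{h_t}|\,ds\le C\eta$. By (23), $B[h_t]-D_t$ is $O_-(\eta)$. It is also $O_+(1)$, and therefore $O(\sqrt\eta)$. Applying $e^{-iKt}$ to (25), we obtain for all $t\ge0$

$$e^{-iKt}|1\rangle=e^{-i\bar zt}|1\rangle+D_t+O(\sqrt\varepsilon).\tag{26}$$

To improve $\sqrt\varepsilon$ to $\varepsilon$, write $e^{-iKt}|1\rangle=S(t)|1\rangle+\chi_t$. Since $D_t$ is orthogonal to $|1\rangle$, we have $\chi_t=D_t+O(\sqrt\varepsilon)$. Time reversal gives $\chi_{-s}=D_{-s}+O(\sqrt\varepsilon)$ for $s\ge0$, with $D_{-s}=a^\dagger(\bar h_s)\Psi$. Ersak's identity [11] reads $S(t+s)-S(t)S(s)=\langle\chi_{-s}|\chi_t\rangle$, and its right side equals

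$$\langle\chi_{-s}-D_{-s}|\chi_t-D_t\rangle+\langle\chi_{-s}|D_t\rangle+\langle D_{-s}|\chi_t\rangle-\langle D_{-s}|D_t\rangle .$$

The first term is $O(\varepsilon)$. The second equals $\langle1|e^{-iKs}D_t\rangle$, which is $O(\eta)$ by (23). The third is $O(\eta)$ by time reversal. The last overlap is $\int h_sh_t\,d\omega+O(\eta)$ by (14). To bound it, use

$$h_t=-i\sqrt{\gamma/\pi}\;\theta\,\omega^{-3/2}\int_0^te^{-i\omega\tau-i\bar z(t-\tau)}d\tau .$$

The Fourier transform of $\theta^2\omega^{-3}$ decays rapidly, so

$$\Big|\int h_sh_t\,d\omega\Big|\le C\gamma\int_0^\infty\!\!\int_0^\infty\frac{d\tau\,d\tau'}{(1+\tau+\tau')^3}\le C\gamma .$$

Hence, for all $s,t\ge0$,

$$S(t+s)=S(t)S(s)+O(\varepsilon).\tag{27}$$

Put $F(t)=2\gamma\int_0^\infty e^{izs}S(t+s)\,ds$. Then $F(0)=-2i\gamma G=1+O(\varepsilon)$, and (27) gives $F(t)=S(t)+O(\varepsilon)$. Consequently

$$\dot F=-izF-2\gamma S=-i\bar zF+O(\gamma\varepsilon).$$

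Integrating this damped equation gives $S(t)=e^{-i\nu t-\gamma t}+O(\varepsilon)$ uniformly in $t$. Moreover, $(1-P_0)D_t=O(\sqrt\eta)$ by (14), so

$$1-W(t)=|S(t)|^2+\|(1-P_0)\chi_t\|^2=e^{-2\gamma t}+O(\varepsilon).$$

Lastly, $2\gamma=(\mu/m)^2\Gamma$ and $1-\mu/m=2\Lambda^3\eta/3\pi$. Replacing $2\gamma$ by $\Gamma$ changes the exponentials by $O(\eta)$ uniformly in $t$. This completes the proof of (7).

The power of $\varepsilon$ in (7) cannot be raised. Take $\omega_D=\Lambda$, fix $\mu$ and $U$, and let $\rho\to\infty$. Then $W(t)\le t^2\|V|1\rangle\|^2=C_U\eta t^2$, with $C_U$ depending on the potential, whereas $1-e^{-\Gamma t}\sim\eta ft$. At $t=f/2C_U$ the difference is at least a fixed positive multiple of $\varepsilon$.

Let us now relate the result to observable quantities. By (14) and (26), the off-diagonal element of the doublet's density matrix, for any initial superposition, is multiplied by $e^{-i\nu t-\Gamma t/2}$ up to an additive error $O(\sqrt\varepsilon)$. Thus $\Gamma$ also governs the loss of coherence.

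Furthermore, $|1\rangle$ is the state that resonant excitation prepares. A weak force pulse with a suitable smooth spectrum around $\Omega$ adds to $\Psi$, at first order in the force, a component proportional to $\theta(K)q_x\Psi$. The Helffer–Sjöstrand formula [12] and (10) give $\|[\theta(K)-\theta(H_0)]\zeta\|\le C\sqrt\eta\,\|\zeta\|_-$. Therefore $\theta(K)q_x\Psi=\sqrt f\,[\,|1\rangle+O(\sqrt\varepsilon)]$, and in our units

$$\langle\Psi|p_x\,\theta(K)^2e^{-iKt}p_x|\Psi\rangle=m^2X^2\left[e^{-i\nu t-\Gamma t/2}+O(\sqrt\varepsilon)\right].\tag{28}$$

The left side does not involve $\Lambda$. Within these errors, $\Omega$, $X$ and $\Gamma$ are fixed by the position, strength and width of the exact absorption line. The term $W^{(2)}$ in Eq. (2) describes the buildup of the fast-phonon cloud around an initially bare particle. In the states $|0\rangle$ and $|1\rangle$ that cloud is already present.

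We next verify condition (5) in two cases beyond perturbation theory, keeping $\hbar=1$. The first is a deep symmetric double well, with $m$, $\rho$, $c$, $\omega_D$ fixed and arbitrary. Let $U(\mathbf r)=X_0^2U_1(\mathbf r/X_0)$. Here $U_1\ge0$ is smooth and even, grows at least quadratically, and vanishes only at two nondegenerate minima $\pm\mathbf e$, with $|\mathbf e|=1$. We claim that (5) holds for all large $X_0$, with $\Omega\to0$ and $X/X_0\to1$ as $X_0\to\infty$. In particular, $\varepsilon\to0$.

Fix a small $\beta>0$, and consider $A_{\Lambda_0}$ at an auxiliary frequency $\Lambda_0$. Replacing $U$ by its quadratic part at either minimum gives a system of oscillators. The elastic energy of the fast modes is at least $\mathbf u_>^2/2d$, where $d=\omega_D/2\pi^2\rho c^3$. By the Schwarz inequality, the normal frequencies obey $\omega^{-2}\le\Lambda_0^{-2}+m(d+1/k)$, with $k$ the smallest curvature of the well. Choose $\Lambda_0$ so small that all these frequencies exceed $\Lambda_0/2$ and $m\Lambda_0^3/\rho c^3\le\beta^4$.

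Now apply the localization argument of Ref. [13] in the variable $\mathbf r=\mathbf R-\mathbf u_>$, with smooth cutoffs of radius $X_0^{1/5}$ around the minima. The localization and anharmonic errors are both of order $X_0^{-2/5}$, and outside these regions $U$ is at least of order $X_0^{2/5}$. This bounds $A_{\Lambda_0}$ from below by the oscillator ground energy plus $\Lambda_0/2-o(1)$, up to an operator of rank two. The two localized oscillator ground states serve as trial states. Hence, for large $X_0$, the operator $A_{\Lambda_0}$ has two lowest levels within $\beta^2\Lambda_0$ of each other, followed by a gap of at least $\Lambda_0/3$. Let $\mathcal P$ project on these two states with all lower modes empty.

For $\Lambda<\Lambda_0$, the transformation leading to (4) expresses $A_\Lambda$ as $A_{\Lambda_0}$ coupled through $\mathbf p$ to the modes in $(\Lambda,\Lambda_0)$. Thus (10) and (13) apply, in units of $\Lambda_0$ and with $\kappa=\Lambda$. For $\Lambda\le\beta\Lambda_0$, every unit vector $\varphi$ in the spectral subspace of $A_\Lambda$ with excitation energy at most $3\Lambda/4$ therefore satisfies

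$$\|(1-\mathcal P)\varphi\|^2\le C\beta .\tag{29}$$

This subspace has dimension at most two.

At $\Lambda=\beta\Lambda_0$, the minimax principle and (10) bound the first excitation energy by $\Omega(\Lambda)\le C\beta^2\Lambda_0<\Lambda/2$. Suppose that $\Omega(\Lambda)<\Lambda/2$ persisted for all smaller $\Lambda$. By (10), both low energies would tend to $\mathcal E$ as $\Lambda\to0$. By (29), weak limits of the two states would be two independent ground states of $H$. This is impossible, because by the Feynman–Kac formula $e^{-\tau H}$ is positivity improving in the coordinate representation of (3).

The low spectrum depends continuously on $\Lambda$, as one sees by retaining the modes just below $\Lambda$ as uncoupled oscillators. Hence $\Omega(\Lambda)=\Lambda/2$ for some $\Lambda\le\beta\Lambda_0$. All further excitation energies exceed $3\Lambda/4=3\Omega/2$, which is (5).

To find $X$, let $Z=\mathrm{sgn}(\mathbf e\cdot\mathbf r)$. Its compression to the range of $\mathcal P$ has eigenvalues tending to $\pm1$. Inversion symmetry and (29) then give $|\langle0|Z|1\rangle|=1-O(\sqrt\beta)$. The mean values of $U$ and $H_>$ stay bounded as $X_0\to\infty$, and hence so does $\|(\mathbf R-X_0\mathbf eZ)|0\rangle\|$. Since $\beta$ is arbitrary, the claim follows.

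The second case shows that $W^{(2)}$ can be arbitrarily large while the error in (7) tends to zero. Fix $m$, $\sigma$ and a bounded $U$, and let $\omega_D\to\infty$ with $\rho c^3\propto\omega_D^2$. In this limit, familiar from electrodynamics [14], the particle sees the average $\bar U$ of $U$ over Gaussian displacements of variance $\sigma^2$. Suppose that $\mathbf p^2/2m+\bar U$ has a doublet with splitting $\omega_0$ and matrix element $X_0\ne0$, and no other excitation below $2\omega_0$.

Take $\Lambda=3\omega_0$ and $\Lambda_0\propto\omega_D^{1/3}$. In $A_{\Lambda_0}$, states containing a phonon have energy at least $\Lambda_0-\sup|U|$, and their coupling to the phonon vacuum is at most $\sup|U|$. The resolvent of $A_{\Lambda_0}$ therefore converges in norm to that of $\mathbf p^2/2m+\bar U$ on the vacuum. The coupling to the modes in $(\Lambda,\Lambda_0)$ vanishes as a relative form perturbation, because $\Lambda_0^4/\rho c^3\to0$. Thus (5) holds for large $\omega_D$, with $\Omega\to\omega_0$ and $X=|\langle0|\mathbf p|1\rangle|/\mu\Omega\to X_0$. It follows that

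$$\varepsilon\to0,\qquad W^{(2)}\to2m^2\omega_0^2X_0^2\sigma^2 .\tag{30}$$

For every $\sigma$, Gaussian averages are uniformly dense among continuous functions vanishing at infinity. So $\bar U$ can be kept arbitrarily close to a given double well while $\sigma$ is made as large as we please. Although this limit is not a realistic crystal, it proves that smallness of $W^{(2)}$ is not necessary for a decay rate to exist.

Consider now the example debated in Refs. [1, 2], with $m=3\cdot10^{-23}$ g, $\Omega=10^{12}$ s$^{-1}$, $X=2\cdot10^{-8}$ cm, $\rho=5$ g/cm$^3$, $c=10^5$ cm/s and $\omega_D=5\cdot10^{13}$ s$^{-1}$. These values give $f=2\mu\Omega X^2/\hbar\approx23$, in conflict with $f\le1$, so no potential realizes them. If $X$ is reduced to the admissible value $4\cdot10^{-9}$ cm, then $\Gamma\approx4\cdot10^8$ s$^{-1}$ and $W^{(2)}\approx0.2$. The window $W^{(2)}\ll\Gamma t\ll1$ is still practically empty, but $\varepsilon\approx5\cdot10^{-4}$. If instead $\Omega$ is reduced to $4\cdot10^{10}$ s$^{-1}$, then $\varepsilon\approx3\cdot10^{-8}$. We have not evaluated $C$, so these figures give the size of the small parameter and are not numerical error bars.

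Finally, the proof of (7) uses no symmetry of $U$, so it covers any asymmetric double well that satisfies (5). It does rely on the ground state and on the rigid motion of the well. Finite temperature, coupling to strain, and the evolution of a suddenly prepared bare state are not treated here.

---

[1] E. M. Chudnovsky, Phys. Rev. Lett. **92**, 120405 (2004).

[2] L. A. Openov, Phys. Rev. Lett. **93**, 158901 (2004).

[3] E. M. Chudnovsky, arXiv:cond-mat/0412060.

[4] V. Weisskopf and E. Wigner, Z. Phys. **63**, 54 (1930).

[5] D. Hasler, I. Herbst, and M. Huber, arXiv:0709.3856.

[6] W. K. Abou Salem, J. Faupin, J. Fröhlich, and I. M. Sigal, arXiv:0711.4708, Theorem 1.1.

[7] L. Amour and J. Nourrigat, arXiv:2212.09548.

[8] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[9] V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998); M. Griesemer, E. H. Lieb, and M. Loss, Invent. Math. **145**, 557 (2001).

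[10] M. Hübner and H. Spohn, Rev. Math. Phys. **7**, 363 (1995).

[11] See L. Fonda, G. C. Ghirardi, and A. Rimini, Rep. Prog. Phys. **41**, 587 (1978).

[12] See E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Ch. 2.

[13] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[14] T. A. Welton, Phys. Rev. **74**, 1157 (1948); A. Arai, J. Math. Phys. **31**, 2653 (1990).
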